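\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\LE}{\mathbf{LE}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\nb}{\nabla}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Long time bounds for all local energy solutions to the Navier-Stokes equations in Wiener amalgam spaces}
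\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every local energy solution with data in the Wiener amalgam space $E^2_q$, $3/4<q<\infty$, has $\ell^q$ summable local energy on each bounded time interval, with a bound that depends on the data only through its norm. If $1<q\le3$, the summability holds on the whole time axis. Both ranges are optimal. Previously, one such solution had been constructed for $1\le q<\infty$, and long time a priori bounds were known only for $q<6$ and only under a summability assumption on the solution. We also improve the growth rate of Bradshaw and Tsai for every $q>3$, and extend their eventual regularity theorem to a sharp estimate, valid for $q>3$, on the size of the region where the velocity is large.
\end{abstract}

\section{Introduction}

We study the velocity $u$ and the pressure $p$ of a viscous incompressible fluid filling $\R^3$. They solve the Navier-Stokes equations
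\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nb u+\nb p=0,\qquad \nb\cdot u=0
\end{equation}
on $\R^3\times(0,\infty)$, starting from a divergence free field $u_0$.

For $u_0\in L^2$, Leray \cite{Leray} found global weak solutions whose energy stays bounded and which become smooth after a finite time. Lemari\'e-Rieusset \cite{LR} found global solutions for data in $E^2$, the closure of $C_c^\infty$ in the uniformly local space $L^2_\uloc$; see also \cite{KiSe,KwTs}. Far less is known about these at large times. We use the formulation of his solution class given in \cite{BT}. Below, $\cR_i$ are the Riesz transforms, $\Phi(x)=(4\pi|x|)^{-1}$ and $G_{ij}=\partial_i\partial_j\Phi$.

\begin{definition}[Local energy solutions]\label{def}
Let $u_0\in L^2_\uloc$ be divergence free and $0<T\le\infty$. A distributional solution $(u,p)$ of \eqref{NS} with $p\in L^{3/2}_\loc(\R^3\times[0,T))$ is a local energy solution on $[0,T)$ with data $u_0$ if the following hold.
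\begin{enumerate}
\item For each finite $T'\le T$, the norm of $u$ in $L^\infty(0,T';L^2(B_1(x_0)))\cap L^2(0,T';H^1(B_1(x_0)))$ is bounded uniformly in $x_0$.
\item On each ball $B_{2R}(x_0)$, the pressure differs by a function of time from
\[
\cR_i\cR_j(u_iu_j\one_{B_{4R}(x_0)})+\int_{|y-x_0|>4R}\big(G_{ij}(x-y)-G_{ij}(x_0-y)\big)u_iu_j(y,t)\,dy.
\]
\item The map $t\mapsto u(t)$ is weakly continuous from $[0,T)$ to $L^2_\loc$, and $u(t)\to u_0$ strongly in $L^2_\loc$ as $t\to0^+$.
\item The local energy inequality of \cite{CKN} holds: for $0\le\phi\in C_c^\infty(\R^3\times(0,T))$,
\[
2\iint|\nb u|^2\phi\le\iint|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2+2p)\,u\cdot\nb\phi .
\]
\end{enumerate}
We write $\cN(u_0)$ for the set of such solutions with $T=\infty$.
\end{definition}

Bradshaw and Tsai \cite{BT} proposed to study the passage from $L^2$ to $E^2$ along the Wiener amalgam spaces. For $k\in\Z^3$, let $Q_k=k+[-\frac12,\frac12)^3$, and for a time interval $I$ put
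\[
a_k(f)=\|f\|_{L^2(Q_k)},\qquad
\al_k(u;I)=\Big(\esssup_{t\in I}\int_{Q_k}|u|^2\,dx+\int_I\int_{Q_k}|\nb u|^2\,dx\,dt\Big)^{1/2}.
\]
For $0<q<\infty$, the spaces $E^2_q\subset E^2$ and $\LE_q(I)$ are defined by
\[
\|f\|_{E^2_q}=\|a(f)\|_{\ell^q},\qquad \|u\|_{\LE_q(I)}=\|\al(u;I)\|_{\ell^q}.
\]
We write $E^2_{q,R}$ and $\LE_{q,R}(I)$ when $Q_k$ is replaced by its dilate $RQ_k=\{Rx:x\in Q_k\}$. The balls used in \cite{BT} give equivalent quantities. By H\"older's inequality, for $q\ge2$ and $R\ge1$,
\begin{equation}\label{holder}
\|f\|_{E^2_{q,R}}^2\le CR^{3-\frac6q}\|f\|_{E^2_q}^2,\qquad
\|u\|_{\LE_{q,R}(I)}^2\le CR^{3-\frac6q}\|u\|_{\LE_q(I)}^2 .
\end{equation}
Since the supremum in time is taken before the sum, $\LE_q$ controls more than $L^\infty_tE^2_q$. Throughout, we set
\[
M=\|u_0\|_{E^2_q},\qquad \La=1+M .
\]

Three results are proved in \cite[Theorems 1.3--1.5]{BT} for $2\le q<\infty$. First, if $q\le3$, every $u\in\cN(u_0)$ is regular at large times. Second, if $u\in\cN(u_0)$ is \emph{assumed} to lie in $\LE_q(0,T)$, then for $R\ge1$
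\begin{equation}\label{old}
\|u\|^2_{\LE_{q,R}(0,T)}\le CM^2R^{3-\frac6q}\qquad\text{provided}\quad T\le c\La^{-4}R^{\min(2,\frac{12}q-2)} .
\end{equation}
Third, \emph{some} $u\in\cN(u_0)$ lies in $\LE_q(0,T)$ for all finite $T$. Bradshaw, Lai and Tsai \cite{BLT} extended this theory to $1\le q<2$. Two questions were left open in \cite{BT}. Does every local energy solution with data in $E^2_q$ belong to $\LE_q$? Are there a priori bounds for long times when $q\ge6$, in which case the time in \eqref{old} does not grow with $R$?

The exponent $6$ also limits the weighted energy methods of \cite{BT8,FDLR,BKT,BCT}, which apply to $L^q$ data only for $q\le6$. Lemari\'e-Rieusset \cite{LR25} recently constructed global weak solutions for data in weighted $L^q$ spaces, $2<q<\infty$. His estimates concern the solutions he constructs, and are taken in the sum of a Lebesgue space and an $L^2$ space with a decaying weight.

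We answer both questions affirmatively and find the exact range of exponents. For $q\ge2$, our estimates are expressed through
\[
\cE(T)=M^q(\La^6T)^{\frac{q-2}2}.
\]
This bounds the energy left after a smooth flow of size $T^{-1/2}$ is subtracted from $u$.

We begin with regularity. For $\de,T>0$, let $N_\de(T)$ be the number of $k\in\Z^3$ such that
\[
\|u\|_{L^\infty(\sqrt TQ_k\times(T/2,T))}>\de\,T^{-1/2}.
\]
If $(x,t)$ is a singular point with $T/2<t\le T$, then $x$ lies in the closure of one of these cubes.

\begin{theorem}[Eventual regularity outside few cubes]\label{thm.reg}
Let $2\le q<\infty$, let $u_0\in E^2_q$ be divergence free, and let $u\in\cN(u_0)$. For $0<\de\le1$ and $T\ge4$,
\[
N_\de(T)\le C_{q,\de}\,T^{-1/2}\cE(T)=C_{q,\de}\,M^q\La^{3(q-2)}\,T^{\frac{q-3}2}.
\]
If $q>2$, then moreover $N_\de(T)=o(T^{(q-3)/2})$ as $T\to\infty$.
\end{theorem}

For $q\le3$ the integer $N_\de(T)$ vanishes for large $T$, which is the eventual regularity theorem of \cite{BT}. Our next theorem removes from \eqref{old} both the assumption on $u$ and the barrier at $q=6$.

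\begin{theorem}[Growth rate for all finite $q$]\label{thm.growth}
Let $2\le q<\infty$, let $u_0\in E^2_q$ be divergence free, and let $u\in\cN(u_0)$. For all $R\ge1$ and $T>0$, with $\cE=\cE(T)$,
\begin{gather}
\sup_{0\le t\le T}\|u(t)\|_{E^2_{q,R}}^2+\Big\|\int_0^T\!\!\int_{RQ_k}|\nb u|^2\Big\|_{\ell^{q/2}}\le C_qM^2R^{3-\frac6q}+C_q\cE,\label{g1}\\
\|u\|^2_{\LE_{q,R}(0,T)}\le C_qM^2R^{3-\frac6q}+C_q\cE\Big(1+\frac T{R^2}+\frac{\cE^{1/2}T^{1/4}}R\Big)^{\frac2q}.\label{g2}
\end{gather}
In particular, if $3\le q<\infty$, then
\begin{equation}\label{g3}
\|u\|^2_{\LE_{q,R}(0,T)}\le C_qM^2R^{3-\frac6q}\qquad\text{for}\quad T=\La^{-8}R^{\gamma_q},\quad \gamma_q=\frac{6q-8}{q^2-q-1},
\end{equation}
and the left side of \eqref{g1} obeys the same bound for $T=\La^{-8}R^{6/q}$.
\end{theorem}

The exponent $\gamma_q$ is positive, so $T\to\infty$ as $R\to\infty$ for every finite $q$. It is larger than the exponent in \eqref{old} for every $q>3$, because
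\[
\gamma_q-\Big(\frac{12}q-2\Big)=\frac{2(q-3)(q-2)(q+1)}{q(q^2-q-1)}.
\]
For instance, at $q=4$ the time scale $R$ becomes $R^{16/11}$, and at $q=6$ the time scale $1$ becomes $R^{28/29}$. We have not tried to optimize the power of $\La$. With $R=1$, \eqref{g1} gives $\|u(t)\|_{E^2_q}=O(t^{(q-2)/4})$ as $t\to\infty$.

Our main result strengthens the existence theorems of \cite{BT,BLT}.

\begin{theorem}[Existence and persistence in $E^2_q$]\label{thm.main}
Let $3/4<q<\infty$ and let $u_0\in E^2_q$ be divergence free. Then $\cN(u_0)$ is not empty, and every $u\in\cN(u_0)$ has the following properties.
\begin{enumerate}
\item[(i)] For each finite $T$ and each $k\in\Z^3$,
\begin{equation}\label{pointwise}
\al_k(u;(0,T))\le C(q,M,T)\sum_{j\in\Z^3}\frac{\|u_0\|_{L^2(Q_j)}}{(1+|k-j|)^4}.
\end{equation}
Consequently $\|u\|_{\LE_q(0,T)}\le C(q,M,T)$.
\item[(ii)] If $1<q\le3$, then $u\in\LE_q(0,\infty)$, and $\|u(t)\|_{L^\infty}=O(t^{-3/(2q)})$ as $t\to\infty$. If $1<q<3$, then $\|u\|_{\LE_q(0,\infty)}\le C(q,M)$.
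\end{enumerate}
\end{theorem}

By \eqref{holder} and (ii), for $2\le q\le3$ the rate $R^{3-6/q}$ in \eqref{old} holds with $T=\infty$, with a constant depending on $M$ when $q<3$ and on $u$ when $q=3$. Neither range in Theorem \ref{thm.main} can be enlarged, even if one asks for only one solution, and the rate in Theorem \ref{thm.reg} cannot be lowered.

\begin{theorem}[Optimality]\label{thm.opt}
In each case below, $u_0$ is smooth and divergence free.
\begin{enumerate}
\item[(a)] There is $u_0\in C_c^\infty$ such that no $u\in\cN(u_0)$ lies in $\LE_q(0,T)$ for any $q\le3/4$ and $T>0$.
\item[(b)] If $3/4<q\le1$, there is $u_0\in E^2_q$ such that no $u\in\cN(u_0)$ lies in $\LE_q(0,\infty)$.
\item[(c)] If $3<q<\infty$, there is $u_0\in L^q\subset E^2_q$, of arbitrarily small norm, such that no $u\in\cN(u_0)$ lies in $\LE_q(0,\infty)$.
\item[(d)] If $3<q<\infty$ and $0<\omega(T)\to0$ as $T\to\infty$, there are $\de>0$, $u_0\in L^q$ and $T_n\to\infty$ such that $N_\de(T_n)\ge\omega(T_n)T_n^{(q-3)/2}$ for every $u\in\cN(u_0)$.
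\end{enumerate}
\end{theorem}

Thus the analogue in $\LE_q$ of Leray's time-uniform energy bound holds exactly for $1<q\le3$. We do not claim that $\gamma_q$ is optimal. Part (d) concerns large values of $u$, and does not decide whether singularities can occur at arbitrarily late times when $q>3$.

The proofs have two main steps. First we read the local energy inequality as a convolution inequality for \emph{bounded} sequences and solve it by a Neumann series, so that no summability has to be assumed. This is a quantitative form of the decay at spatial infinity proved in \cite{LR,KiSe}. It allows us to subtract a bounded flow from an arbitrary local energy solution and obtain a remainder of finite energy. Second, we choose the bounded flow to have size $T^{-1/2}$. Splittings of this kind are due to Calder\'on \cite{Cal} and underlie the constructions in \cite{LR,BT,LR25}. Tuning the splitting to the time scale is an idea found in \cite{GP,BSS}. To split at the level of $L^\infty$ we use the Lipschitz truncation of Acerbi and Fusco \cite{AF}, applied to a vector potential as in \cite{BDS}. Other borrowed ideas are credited where they appear.

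Section \ref{sec.bounds} contains the a priori bounds and Section \ref{sec.split} the splitting. Theorem \ref{thm.reg} is proved in Section \ref{sec.reg}, Theorems \ref{thm.growth} and \ref{thm.main} in Section \ref{sec.global}, and Theorem \ref{thm.opt} in Section \ref{sec.opt}. An appendix supplies the linear estimates we need in $E^2_q$.

\section{A priori bounds for all local energy solutions}\label{sec.bounds}

In this section we estimate the difference between a local energy solution and a bounded solution. Constants $c,C$ are universal unless a dependence is indicated.

\subsection{Known results}

\begin{enumerate}
\item[(K1)] If $u_0\in E^2$ is divergence free, then $\cN(u_0)\ne\emptyset$ \cite{LR,KiSe,KwTs}. For the data considered here this is also contained in \cite[Theorem 1.5]{BT}.

\item[(K2)] If $u\in\cN(u_0)$ and $\|a(u_0)\|_{\ell^\infty}\le A$, then $\|\al(u;(0,c(1+A)^{-4}))\|_{\ell^\infty}\le CA$. See \cite[Lemma 2.2]{JS} and \cite[(3.1)]{BT}.

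\item[(K3)] Local energy solutions are mild \cite{BT7}: for $0\le s<t$,
\[
u(t)=e^{(t-s)\Delta}u(s)-\int_s^te^{(t-\sigma)\Delta}\mathbb P\nb\cdot(u\otimes u)(\sigma)\,d\sigma .
\]
With $\Gamma$ the heat kernel, the kernel $S_{ij}=\Gamma\de_{ij}+\partial_i\partial_j(\Phi*\Gamma)$ of $e^{t\Delta}\mathbb P$ satisfies $|\nb^nS(x,t)|\le C_n(|x|+\sqrt t)^{-3-n}$.

\item[(K4)] A divergence free $v_0\in L^\infty$ generates a mild solution $v$ on $[0,c\|v_0\|_\infty^{-2}]$ with $|v|\le2\|v_0\|_\infty$ \cite{GIM}. Bounded mild solutions are smooth after the initial time and attain their data in $L^2_\loc$. Their pressure has the form required in Definition \ref{def} \cite{BT7}. By the local energy equality they are therefore local energy solutions.

\item[(K5)] There is $\e_1>0$ with the following property. If $(u,p)$ is a suitable weak solution in $B_r(x)\times(t-r^2,t)$ and
\[
A^2:=\frac1r\esssup_{t-r^2<s<t}\int_{B_r(x)}|u(s)|^2+\frac1r\int_{t-r^2}^t\int_{B_r(x)}|\nb u|^2\le\e_1^2,
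\]
then $|u|\le CA/r$ a.e.\ in $B_{r/2}(x)\times(t-r^2/4,t)$. This is Wolf's pressure-free regularity criterion \cite{Wolf}, with the local $L^\infty$ estimate of Chae and Wolf \cite{CW}.
\end{enumerate}

We call $s$ a \emph{good time} if $u(t)\to u(s)$ in $L^2_\loc$ as $t\to s^+$. The initial time is good. By the local energy inequality and weak continuity, almost every time is good, and the local energy inequality holds between a good time and any later time. Weak continuity also turns bounds for almost every time into bounds for every time, and we use this without comment.

\subsection{A convolution inequality for the local energy}

Products, powers and inequalities of sequences on $\Z^3$ are understood termwise. Let
\[
K_k=(1+|k|)^{-4},\qquad J=\one_{\{|k|_\infty\le2\}} .
\]
Then $J\le CK$ and $K_{k+j}\le(1+|j|)^4K_k$. Since one of $|j|$, $|k-j|$ is at least $|k|/2$, we have $K*K\le C_0K$ for some $C_0\ge1$. Also
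\begin{equation}\label{young}
\|K*x\|_{\ell^q}\le\|K\|_{\ell^{\min(q,1)}}\|x\|_{\ell^q}\le C_q\|x\|_{\ell^q},\qquad q>\tfrac34 .
\end{equation}
This is Young's inequality for $q\ge1$, and follows from the subadditivity of $t\mapsto t^q$ for $q<1$.

\begin{lemma}\label{lem.seq}
Let $x,y\ge0$ be bounded sequences with $x\le y+\theta K*x$, where $0\le\theta\le1/(2C_0)$. Then $x\le2K*y$.
\end{lemma}

\begin{proof}
The $n$-fold convolution of $K$ is at most $C_0^{n-1}K$. Iterating the hypothesis gives
\[
x\le y+\sum_{i=1}^{n-1}\theta^iC_0^{i-1}K*y+\theta^nC_0^{n-1}K*x .
\]
The last term tends to zero because $x$ is bounded. Finally $y\le K*y$ and $\sum_i\theta^iC_0^{i-1}\le1$.
\end{proof}

For the rest of this section, $u$ is a local energy solution, $s$ is a good time, and $I=(s,s+\tau)$ is a bounded interval on which $u$ is defined. Moreover $v$ is a mild solution on $[s,s+\tau]$ with $|v|\le V$; the choice $v=0$ is allowed. We put $w=u-v$ and
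\begin{equation}\label{notation}
\al=\al(w;I),\quad b(t)=a(w(t)),\quad m_k=\int_I\int_{Q_k}|w|^3,\quad d_k=\int_I\|w\|_{H^1(Q_k)}^2\,dt .
\end{equation}
The sequence $\al$ is bounded by Definition \ref{def}. The Gagliardo-Nirenberg and H\"older inequalities give
\begin{equation}\label{GN}
m\le C\tau^{1/4}\al^{3/2}d^{3/4},\qquad\text{and}\qquad d\le\al^2\ \text{ if }\tau\le1 .
\end{equation}

\begin{lemma}\label{lem.master}
We have
\begin{equation}\label{master}
\al^2\le CJ*b(s)^2+CJ*m+C\int_I\big[(1+V^2)K*b+K*b^2\big](J*b)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi$ be the difference of the pressures of $u$ and $v$. For $0\le\phi\in C_c^\infty(\R^3)$ and $t\in I$,
\begin{equation}\label{rel}
\begin{split}
\int|w(t)|^2\phi+2\int_s^t\!\!\int|\nb w|^2\phi\le{}&\int|w(s)|^2\phi+\int_s^t\!\!\int\Big(|w|^2\Delta\phi+2\phi\,(w\cdot\nb w)\cdot v\Big)\\
&+\int_s^t\!\!\int\Big(|w|^2(w+v)+2(v\cdot w)w+2\pi w\Big)\cdot\nb\phi .
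\end{split}
\end{equation}
To see this, first replace $s$ by a good time $s'\in(s,t)$, so that $v$ is smooth on $[s',t]$. Add the local energy inequality for $u$ to the local energy equality for $v$. Subtract twice the identity for $\int u\cdot v\,\phi$ obtained by testing the equation of $u$ with $v\phi$ and that of $v$ with $u\phi$. Integrating $-2\phi(w\cdot\nb v)\cdot w$ by parts gives \eqref{rel} from the time $s'$. Now let $s'\to s^+$, using $w(s')\to w(s)$ in $L^2_\loc$.

Let $Q_k^*$ and $Q_k^{**}$ be the cubes with center $k$ and sides $3$ and $5$. Take for $\phi$ a translate of a fixed function, equal to $1$ on $Q_k$ and supported in $Q_k^*$. Put $F=w\otimes w+v\otimes w+w\otimes v$. Changing the cut-off region in Definition \ref{def} alters the pressure by a function of time only. Hence on $Q_k^*$,
\[
\pi=\cR_i\cR_j(F_{ij}\one_{Q_k^{**}})+\pi_{\rm far}+c_k(t),\qquad
|\pi_{\rm far}|\le C\int_{y\notin Q_k^{**}}\frac{|F(y,t)|}{|k-y|^4}\,dy\le C\big(K*(b^2+Vb)\big)_k .
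\]
The function $c_k$ does not contribute to \eqref{rel}, since $\nb\cdot w=0$. We estimate the Riesz transforms of the quadratic part of $F$ in $L^{3/2}$, and those of the other two parts in $L^2$. This gives
\[
\Big|\int\pi\,w\cdot\nb\phi\Big|\le C\int_{Q_k^{**}}\big(|w|^3+V|w|^2\big)+C\big(K*(b^2+Vb)\big)_k(J*b)_k .
\]
Next, $2\phi|w||\nb w||v|\le\phi|\nb w|^2+V^2\phi|w|^2$, and the first of these terms is absorbed by the left side of \eqref{rel}. The remaining integrands are bounded by $C|w|^3+C(1+V)|w|^2$ on $Q_k^*$. Since $J*b^2\le(J*b)^2\le C(K*b)(J*b)$, we obtain \eqref{master}.
\end{proof}

\begin{lemma}\label{lem.point}
Suppose $\|\al\|_{\ell^\infty}\le B$. Then
\[
\al(w;I)\le C(\tau,B,V)\,K*a(w(s)).
\]
There is a universal $c_0>0$ such that the constant is universal when $\tau\le c_0(1+B+V)^{-4}$.
\end{lemma}

\begin{proof}
Suppose $\tau\le\tau_0:=c_0(1+B+V)^{-4}$, where $c_0\le1$. By \eqref{GN}, $m\le C\tau^{1/4}B\al^2$. Also $b(t)\le\al\le B$. Thus \eqref{master} yields
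\[
\al^2\le C(K*b(s))^2+C\big(\tau^{1/4}B+\tau(1+V^2+B)\big)(K*\al)^2,
\]
and so $\al\le CK*b(s)+Cc_0^{1/8}K*\al$. For small $c_0$, Lemma \ref{lem.seq} and $K*K\le C_0K$ give $\al\le CK*b(s)$.

In general, cut $I$ at good times $s=s_0<s_1<\cdots$ into at most $1+2\tau/\tau_0$ intervals $I_i$ of length at most $\tau_0$. Then $a(w(s_{i+1}))\le\al(w;I_i)\le CK*a(w(s_i))$. By induction, $\al(w;I_i)\le C(CC_0)^iK*a(w(s))$. Sum over $i$.
\end{proof}

\subsection{Perturbations of finite energy}

\begin{lemma}\label{lem.energy}
Suppose $E=\|w(s)\|_2^2<\infty$ and $V^2\tau\le1$. Then
\begin{equation}\label{energy}
\sup_{t\in I}\|w(t)\|_2^2+\int_I\|\nb w\|_2^2\,dt\le CE,
\end{equation}
and, for $2\le q<\infty$ and $R>0$,
\begin{equation}\label{wLE}
\|w\|_{\LE_{q,R}(I)}^2\le CE\Big(1+\frac\tau{R^2}+\frac{E^{1/2}\tau^{1/4}}R\Big)^{\frac2q}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.point} and \eqref{young}, $\al\in\ell^2$. Hence $w\in L^\infty(I;L^2)\cap L^2(I;H^1)$, and so $w\in L^3(\R^3\times I)$. The function $\cR_i\cR_jF_{ij}$ is then well defined in $(L^{3/2}+L^2)(\R^3\times I)$. It differs from $\pi$ by a function of time on each of the overlapping cubes $Q_k^*$, hence on $\R^3$. So we may assume $\pi w\in L^1(\R^3\times I)$. Use $\phi(x/L)$ in \eqref{rel}, where $\phi=1$ near the origin, and let $L\to\infty$. The terms with derivatives of $\phi$ disappear, and we find
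\[
\|w(t)\|_2^2+\int_s^t\|\nb w\|_2^2\le E+V^2\int_s^t\|w\|_2^2 .
\]
Gronwall's inequality gives \eqref{energy}.

The scaling $u\mapsto Ru(Rx,R^2t)$ preserves $V^2\tau$ and replaces $E$ and $\tau$ by $E/R$ and $\tau/R^2$. It therefore suffices to prove \eqref{wLE} for $R=1$. We sum \eqref{master} over $k$. By H\"older's and Young's inequalities,
\[
\sum_k(K*b)_k(J*b)_k\le C\|w\|_2^2,\qquad \sum_k(K*b^2)_k(J*b)_k\le C\|b\|_{\ell^3}^3\le C\|w\|_3^3 .
\]
From $\|w\|_3^3\le C\|w\|_2^{3/2}\|\nb w\|_2^{3/2}$ and \eqref{energy} we get $\int_I\|w\|_3^3\le CE^{3/2}\tau^{1/4}$. Thus
\[
\|\al\|_{\ell^2}^2\le CE(1+\tau+E^{1/2}\tau^{1/4}).
\]
Since $\|\al\|_{\ell^\infty}^2\le CE$ by \eqref{energy}, the inequality $\|\al\|_{\ell^q}\le\|\al\|_{\ell^\infty}^{1-2/q}\|\al\|_{\ell^2}^{2/q}$ completes the proof.
\end{proof}

\section{Splitting a local energy solution}\label{sec.split}

In this section we choose the bounded solution $v$. The Leray projection is unbounded on $L^\infty$, so we truncate a vector potential instead of the velocity. We denote the centered Hardy-Littlewood maximal operator by $\cM$.

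\begin{lemma}\label{lem.trunc}
Let $2\le q<\infty$, and let $f=f_1+f_2$ be divergence free with $f_1\in L^2$ and $f_2\in L^q$. For each $\e>0$ there are divergence free fields $v_\e,w_\e$ with $f=v_\e+w_\e$ and
\[
\|v_\e\|_\infty\le\e,\qquad \|w_\e\|_2^2\le C\|f_1\|_2^2+C_q\e^{2-q}\|f_2\|_q^q .
\]
If $q>2$, then $\|w_\e\|_2^2=o(\e^{2-q})$ as $\e\to0$.
\end{lemma}

\begin{proof}
The matrix $\nb\curl(-\Delta)^{-1}f$ consists of double Riesz transforms of $f$. It is the gradient of a field $\psi\in H^1_\loc$, and $\curl\psi=\mathbb Pf=f$. The function $h=\cM|\nb\psi|$ satisfies $h\le h_1+h_2$ with $\|h_1\|_2\le C\|f_1\|_2$ and $\|h_2\|_q\le C_q\|f_2\|_q$. For $x,y$ outside a null set we have the standard inequality
\[
|\psi(x)-\psi(y)|\le C|x-y|\big(h(x)+h(y)\big).
\]
By Lipschitz extension, for $\lambda>0$ there is a $C\lambda$-Lipschitz field $\psi_\lambda$ on $\R^3$ that equals $\psi$ a.e.\ on $\{h\le\lambda\}$. The gradients also agree a.e.\ on this set. Take $\lambda=c\e$, $v_\e=\curl\psi_\lambda$ and $w_\e=f-v_\e$. Then $|v_\e|\le\e$ and
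\[
|w_\e|^2\le Ch^2\one_{\{h>\lambda\}}\le Ch_1^2+Ch_2^2\one_{\{h_2>\lambda/2\}} .
\]
Now $\lambda^{q-2}h_2^2\one_{\{h_2>\lambda/2\}}\le2^{q-2}h_2^q$, which gives the bound. If $q>2$, the left side of this inequality tends to zero a.e.\ as $\lambda\to0$, and dominated convergence gives the last claim.
\end{proof}

A function in $E^2_q$ need not lie in $L^2+L^q$. The next proof shows that the solution enters this space after a short time.

\begin{lemma}\label{lem.split}
Let $2\le q<\infty$, let $u_0\in E^2_q$ be divergence free, and let $u\in\cN(u_0)$. There are a universal $\eta_0\in(0,1]$ and a good time $t_0\in[c\La^{-4},1]$ such that
\begin{equation}\label{short}
\|u\|_{\LE_q(0,t_0)}\le CM
\end{equation}
and the following holds. For every $T>t_0$ and $0<\eta\le\eta_0$ there is a mild solution $v$ on $[t_0,T]$ with
\[
|v|\le\eta T^{-1/2},\qquad E:=\|u(t_0)-v(t_0)\|_2^2\le C_q\eta^{2-q}\cE(T).
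\]
If $q>2$ and $\eta$ is fixed, then $E=o(T^{(q-2)/2})$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $t_*=c_1\La^{-4}$ and $\al=\al(u;(0,t_*))$. If $c_1\le1$ is small, then $\|\al\|_{\ell^\infty}\le CM$ by (K2), and Lemma \ref{lem.point} with $v=0$ gives $\al\le CK*a(u_0)$. So the sequence $\beta=J*\al\ge\al$ satisfies $\|\beta\|_{\ell^q}\le CM$.

Apply (K5) with $r=\sqrt{t_*}$, $t=t_*$ and $x\in Q_k$. Here $A\le C\La\beta_k$. Hence there is a universal $c_2>0$ such that
\[
\La\beta_k\le c_2\quad\Longrightarrow\quad|u|\le C\La^3\beta_k\ \text{ on }Q_k\times(\tfrac34t_*,t_*).
\]
Fix a good time $t_0\in(\frac34t_*,t_*)$. Then \eqref{short} holds. Let $f_2$ be the restriction of $u(t_0)$ to the cubes with $\La\beta_k\le c_2$, and let $f_1=u(t_0)-f_2$. We have
\begin{align*}
\|f_1\|_2^2&\le\sum_{\La\beta_k>c_2}\beta_k^2\le C_q\La^{q-2}M^q,\\
\|f_2\|_q^q&\le\sum_k(C\La^3\beta_k)^{q-2}\beta_k^2\le C_q\La^{3(q-2)}M^q .
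\end{align*}
Use Lemma \ref{lem.trunc} with $\e=\frac12\eta T^{-1/2}$, and let $v$ be the mild solution with $v(t_0)=v_\e$. If $\eta_0$ is small, then by (K4) it exists on $[t_0,T]$ and $|v|\le\eta T^{-1/2}$. The claims about $E$ follow from Lemma \ref{lem.trunc}, since $T>t_0$ implies $\La^2\le C\La^6T$.
\end{proof}

Note that Lemma \ref{lem.energy} applies to $w=u-v$ on $(t_0,T)$, since $V^2\tau\le\eta^2\le1$.

\section{Eventual regularity}\label{sec.reg}

To count cubes we need a regularity criterion in terms of quantities whose sum is controlled by the energy. The following Caccioppoli inequality provides one. A related estimate on a single cylinder is used by He, Wang and Zhou \cite{HWZ}.

\begin{lemma}\label{lem.cacc}
In the setting of \eqref{notation}, let $v=0$, $\tau\le1$ and $D=K*(b(s)^2+d)$. Then $\al^2\le C(D+D^3)$.
\end{lemma}

\begin{proof}
We bound the terms of \eqref{master}. Clearly $J*b(s)^2\le CD$. By the Cauchy-Schwarz inequality,
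\[
\int_I(K*b)(J*b)\,dt\le C\int_IK*b^2\,dt\le CD .
\]
For any $\theta>0$, \eqref{GN} and Young's inequality give
\begin{gather*}
J*m\le\theta J*\al^2+C_\theta J*d^3\le\theta J*\al^2+C_\theta D^3,\\
\int_I(K*b^2)(J*b)\,dt\le D\,(J*\al)\le\theta J*\al^2+C_\theta D^2 .
\end{gather*}
With $y=D+D^3$, and after renaming $\theta$, we get $\al^2\le\theta J*\al^2+C_\theta y$. Since $K_{k+j}\le(1+|j|)^4K_k$,
\begin{equation}\label{slow}
D_j\le CD_k\qquad\text{whenever }|j-k|_\infty\le2 .
\end{equation}
Thus $J*y\le C_1y$ for a universal $C_1\ge\|J\|_{\ell^1}$. Take $\theta=1/(2C_1)$. Iterating $n$ times gives $\al^2\le2C_\theta y+2^{-n}\|\al\|_{\ell^\infty}^2$, and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.reg}]
Let $T\ge4$ and $\eta=c\de$, with $c$ a small universal constant. Write $u=v+w$ as in Lemma \ref{lem.split}. Set $\tilde u(x,t)=\sqrt T\,u(\sqrt Tx,Tt)$, and define $\tilde v,\tilde w$ in the same way. We work on $I=(s,1)$, where $s=t_0/T\le1/4$.

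We have $|\tilde v|\le\eta$. Lemma \ref{lem.master}, applied to the pair $(\tilde v,0)$, gives $\al(\tilde v;I)\le C\eta$. By \eqref{energy}, the energy and the total dissipation of $\tilde w$ are at most $CET^{-1/2}$. Hence the sequence $D$ of Lemma \ref{lem.cacc}, formed with $\tilde u$, satisfies
\[
D\le C\eta^2+Y,\qquad Y\ge0,\qquad\|Y\|_{\ell^1}\le CET^{-1/2}.
\]
At most $C\eta^{-2}ET^{-1/2}$ indices $k$ have $Y_k>\eta^2$. For any other $k$, \eqref{slow} and Lemma \ref{lem.cacc} give $\al_j(\tilde u;I)\le C\eta$ for $|j-k|_\infty\le2$. We apply (K5) with $r=\frac12$, $x\in Q_k$ and $\frac12\le t\le1$, and find $|\tilde u|\le C\eta\le\de$ on $Q_k\times(\frac12,1)$. Therefore
\[
N_\de(T)\le C\eta^{-2}ET^{-1/2}.
\]
Both assertions now follow from the estimates for $E$ in Lemma \ref{lem.split}.
\end{proof}

\section{Global bounds in $\LE_q$}\label{sec.global}

It remains to estimate the bounded part of the solution. The next lemma does this with a constant independent of the length of the time interval.

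\begin{lemma}\label{lem.bounded}
For $1<q<\infty$ there is $\de_q\in(0,1]$ with the following property. Let $v$ be a bounded mild solution on $[0,T)$, $T\le\infty$, with data $v_0\in E^2_q$, and suppose $\sqrt t\,\|v(t)\|_\infty\le\de_q$ for all $t$. Then
\[
\|v\|_{\LE_q(0,T)}\le C_q\|v_0\|_{E^2_q},\qquad\text{and}\qquad
\|v(t)\|_\infty\le C_qt^{-\frac3{2q}}\|v_0\|_{E^2_q}\ \text{ for }1\le t<T .
\]
\end{lemma}

\begin{proof}
Write $\de=\de_q$ and $v^*(x)=\sup_{0<t<T}|v(x,t)|$. Convolution with $(|x|+r)^{-4}$ is bounded pointwise by $Cr^{-1}\cM$. So (K3) gives
\[
|v(x,t)|\le\cM v_0(x)+C\de\,\cM v^*(x)\int_0^t\frac{ds}{\sqrt{t-s}\sqrt s},
\]
that is, $v^*\le\cM v_0+C\de\cM v^*$. We iterate this, as in Rubio de Francia's construction of $A_1$ weights. Since $v^*$ is bounded and $\cM$ is monotone, sublinear and of norm one on $L^\infty$, for $C\de<1$ we obtain
\[
v^*\le\sum_{n\ge0}(C\de)^n\cM^{n+1}v_0 .
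\]
By Lemma \ref{lem.app}, $\cM$ is bounded on $E^2_q$. Hence, if $\de$ is small,
\begin{equation}\label{vstar}
\|v^*\|_{E^2_q}\le C_q\|v_0\|_{E^2_q}.
\end{equation}
This bounds the first part of the $\LE_q$ norm.

For the gradient, extend $F=v\otimes v$ by zero to $t\ge T$. At each $x$,
\[
\int_0^\infty|F(x,t)|^2\,dt\le\int_0^\infty\min\big(v^*(x)^4,\de^4t^{-2}\big)\,dt=2\de^2v^*(x)^2 .
\]
In the notation of Lemma \ref{lem.app}, $\nb v=\cT_1v_0-\cT_2F$ for $t<T$. That lemma and \eqref{vstar} give
\[
\big\|\,\|\nb v\|_{L^2(Q_k\times(0,T))}\big\|_{\ell^q}\le C_q\|v_0\|_{E^2_q},
\]
which proves the first estimate.

Let $g(t)=t^{-3/4}$ for $t\le1$ and $g(t)=t^{-3/(2q)}$ for $t\ge1$. H\"older's inequality, on each cube and then in $k$, gives $\|e^{t\Delta}f\|_\infty\le C_qg(t)\|f\|_{E^2_q}$. The integral equation on $(t/2,t)$ and \eqref{vstar} yield
\[
\|v(t)\|_\infty\le C_qg(t)\|v_0\|_{E^2_q}+C\de\sup_{t/2<s<t}\|v(s)\|_\infty .
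\]
For $T'<T$, the quantity $Z=\sup_{0<t<T'}\|v(t)\|_\infty/g(t)$ is finite. Since $g(t/2)\le Cg(t)$, it satisfies $Z\le C_q\|v_0\|_{E^2_q}+C\de Z$. The second estimate follows for small $\de$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.growth}]
On $(0,t_0)$ the required bounds follow from \eqref{short} and \eqref{holder}. Let $T>t_0$, and take $u=v+w$ from Lemma \ref{lem.split} with $\eta=\min(\eta_0,\de_q)$. Then $E\le C_q\cE$. Lemma \ref{lem.bounded} applies to $Rv(Rx,t_0+R^2t)$, and gives
\[
\|v\|_{\LE_{q,R}(t_0,T)}^2\le C_q\|v(t_0)\|_{E^2_{q,R}}^2\le C_q\big(\|u(t_0)\|_{E^2_{q,R}}^2+\|w(t_0)\|_2^2\big)\le C_q\big(M^2R^{3-\frac6q}+\cE\big).
\]
Combining this with \eqref{energy} proves \eqref{g1}, and combining it with \eqref{wLE} proves \eqref{g2}.

Now let $q\ge3$ and $T=\La^{-8}R^\gamma$ with $0<\gamma\le6/q$. Then $T\le R^2$,
\[
\cE\le M^2R^{\gamma\frac{q-2}2}\le M^2R^{3-\frac6q},\qquad\text{and}\qquad\cE^{1/2}T^{1/4}\le R^{\gamma\frac{q-1}4}.
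\]
The choice $\gamma=6/q$ proves the claim about \eqref{g1}. The right side of \eqref{g2} is at most $C_qM^2R^{3-6/q}$ provided that, in addition,
\[
\gamma\,\frac{q-2}2+\frac2q\Big(\gamma\,\frac{q-1}4-1\Big)\le3-\frac6q .
\]
This condition is equivalent to $\gamma\le\gamma_q$. Since $\gamma_q\le6/q$ for $q\ge3$, \eqref{g3} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\bar q=\max(q,2)$, so that $\|u_0\|_{E^2_{\bar q}}\le M$. By (K1), $\cN(u_0)\neq\emptyset$. Let $u\in\cN(u_0)$. Estimate \eqref{g2}, with exponent $\bar q$ and $R=1$, bounds $\|\al(u;(0,T))\|_{\ell^\infty}$ in terms of $q$, $M$ and $T$. Lemma \ref{lem.point} with $v=0$ then gives \eqref{pointwise}, and \eqref{young} completes the proof of (i).

Let $1<q\le3$. By Theorem \ref{thm.reg} with exponent $\bar q$ and $\de=\de_q$, there is $T_1$ such that $N_\de(T)=0$ for all $T\ge T_1$. If $q<3$, then $T_1$ depends only on $q$ and $M$. It follows that $\|u(t)\|_\infty\le\de_qt^{-1/2}$ for $t\ge T_1$. By (K3), $u(\cdot,T_1+t)$ is a bounded mild solution on $[0,\infty)$, and by (i) its data has $E^2_q$ norm at most $C(q,M,T_1)$. Lemma \ref{lem.bounded} applies to it. Together with (i) on $(0,T_1)$, this proves (ii).
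\end{proof}

\section{Optimality of the exponents}\label{sec.opt}

In this section we prove Theorem \ref{thm.opt}. Constants may now depend on $q$ and on the functions under discussion.

\subsection{Rapidly decaying data}

Applying $e^\Delta$ to the formula in (K3) gives
\begin{equation}\label{smooth}
e^\Delta u(t)=e^{(t+1)\Delta}u_0-\mathcal B(t),\qquad
\mathcal B_i(t)=\int_0^t\partial_lS_{ij}(\cdot,t+1-s)*(u_ju_l)(s)\,ds .
\end{equation}
For $t\in I$, we have $|e^\Delta u(t)|\le C\sum_je^{-|k-j|}\al_j(u;I)$ on $Q_k$. So, for every $q>0$,
\begin{equation}\label{nec}
u\in\LE_q(I)\quad\Longrightarrow\quad\sup_{t\in I}|e^\Delta u(t)|\in L^q(\R^3).
\end{equation}
Part (a) is the instantaneous spreading discovered by Dobrokhotov and Shafarevich \cite{DS}; see also \cite{BV}. We include the argument in our setting.

\begin{proof}[Proof of Theorem \ref{thm.opt}(a)]
Let $u_0\in C_c^\infty$ be nonzero and divergence free, with third component zero. Let $u\in\cN(u_0)$. By \eqref{pointwise}, $\al(u;(0,1))\le CK$. Hence $u(t)\to u_0$ in $L^2$ as $t\to0^+$, and uniformly for $t\le1$ and $\rho\ge1$,
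\[
\int(1+|y|)|u|^2\,dy\le C,\qquad\int_{|y|>\rho}|u|^2\,dy\le C\rho^{-5}.
\]
Fix $t<\min(1,T)$ so small that the symmetric matrix $A=\int_0^t\int u\otimes u$ is not a multiple of the identity. For $1\le\sigma\le2$, the kernel $\nb S(\cdot,\sigma)$ is bounded, and $\Phi*\Gamma(\cdot,\sigma)-\Phi$ decays at infinity like a Gaussian, together with its derivatives. Thus for large $|x|$ and $|y|\le|x|/2$,
\[
\partial_lS_{ij}(x-y,\sigma)=\partial_i\partial_j\partial_l\Phi(x)+O\big((1+|y|)|x|^{-5}\big).
\]
Inserting these estimates in \eqref{smooth}, we find
\[
e^\Delta u(t)=-\nb P+O(|x|^{-5}),\qquad P(x)=\frac{3Ax\cdot x-|x|^2\operatorname{tr}A}{4\pi|x|^5}\not\equiv0 .
\]
So $|e^\Delta u(t)|\ge c|x|^{-4}$ for large $x$ in an open cone. Therefore $e^\Delta u(t)\notin L^q$ for $q\le3/4$, and \eqref{nec} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.opt}(b)]
We first show that if $u_0\in E^2_q$ and $u\in\cN(u_0)\cap\LE_q(0,\infty)$, then
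\begin{equation}\label{hardy}
\sup_{t\ge1}|e^{t\Delta}u_0|\in L^q .
\end{equation}
Let $\al=\al(u;(0,\infty))$ and $b(s)=a(u(s))$. Theorem \ref{thm.main}(ii) with exponent $5/4$ gives $\|b(s)\|_{\ell^\infty}\le C(1+s)^{-6/5}$. Since $|\nb S(x,\sigma)|\le C(1+|x|)^{-4}$ for $\sigma\ge1$, on $Q_k$ we have
\[
\sup_{t>0}|\mathcal B(t)|\le C\int_0^\infty(K*b(s)^2)_k\,ds\le C(K*\al)_k .
\]
Now \eqref{hardy} follows from \eqref{young}, \eqref{smooth} and \eqref{nec}.

It remains to find data violating \eqref{hardy}. Let $\chi\ge0$ be a nonzero smooth function supported in the unit disc of $\R^2$. In cylindrical coordinates put
\[
u_0=\sum_{n\ge1}c_n\,\chi(r-L_n,x_3)\,e_\theta,\qquad L_n=\exp(4^n),\quad c_n^qL_n=2^{-n}.
\]
This field is smooth and divergence free, and $\|u_0\|_{E^2_q}^q\le C\sum c_n^qL_n<\infty$. Let $r,r'$ be the distances of $x,y$ from the axis, and let $\vartheta$ be the difference of their angles. Pairing $\vartheta$ with $\pi-\vartheta$ gives
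\[
e_\theta\cdot e^{t\Delta}u_0(x)=\sum_nc_n\int_{|\vartheta|<\frac\pi2}\Gamma(x-y,t)\big(1-e^{-rr'\cos\vartheta/t}\big)\cos\vartheta\;\chi(r'-L_n,y_3)\,dy .
\]
All integrands are nonnegative. Suppose $x$ is at distance $\rho\in[1,L_n/2]$ from the circle $\{r=L_n,\ x_3=0\}$. Take $t=\rho^2$, and keep only the $n$th term and the angles $|\vartheta|\le\rho/L_n$. There $|x-y|\le C\rho$ and $rr'\ge t$, so $|e^{t\Delta}u_0(x)|\ge c\,c_n\rho^{-2}$. As $q\le1$,
\[
\int\sup_{t\ge1}|e^{t\Delta}u_0|^q\,dx\ge c\,c_n^qL_n\int_1^{L_n/2}\rho^{1-2q}\,d\rho\ge c\,2^{-n}\log(L_n/2).
\]
The right side tends to infinity with $n$.
\end{proof}

\subsection{Slowly decaying data}

The a priori bounds allow us to superpose infinitely many smooth flows and to control every resulting local energy solution.

\begin{lemma}\label{lem.glue}
Let $2\le q<\infty$. Let $f_n\in C_c^\infty$ be divergence free with $\sum_n\|f_n\|_q^q\le1$, and let $v_n$ be a bounded mild solution on $[0,T_n]$ with data $f_n$. Given $\rho_n,\e_n>0$, there are radii $r_n$ with the following property. If $x_n\in\Z^3$ and the balls $B_{r_n}(x_n)$ are disjoint, then $u_0=\sum_nf_n(\cdot-x_n)$ is smooth, $\|u_0\|_q^q=\sum_n\|f_n\|_q^q$, and every $u\in\cN(u_0)$ satisfies
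\[
\sup_{0\le t\le T_n}\|u(\cdot+x_n,t)-v_n(t)\|_{L^2(B_{\rho_n})}\le\e_n\qquad\text{for all }n .
\]
\end{lemma}

\begin{proof}
Take $r_n\ge2\rho_n+10$ so large that $f_n$ is supported in $B_{r_n/2}$. Then $u_0$ is a locally finite sum of functions with disjoint supports, and $\|u_0\|_{E^2_q}\le\|u_0\|_q\le1$. Let $w=u(\cdot+x_n,\cdot)-v_n$. By \eqref{g2}, $\|\al(w;(0,T_n))\|_{\ell^\infty}$ is bounded in terms of $q$, $T_n$ and $v_n$ alone. Lemma \ref{lem.point} gives
\[
\al(w;(0,T_n))\le C_nK*a(w(0)),
\]
where $C_n$ does not depend on the radii, the centers or $u$. Now $a(w(0))\le1$, and $w(0)=0$ on $B_{r_n}$. So $\al_k(w;(0,T_n))\le CC_n/r_n$ whenever $Q_k$ meets $B_{\rho_n}$. It suffices to take $r_n$ large.
\end{proof}

For (c) we use a vortex that travels many times its own diameter. When $q>3$, such a vortex can have a small $L^q$ norm and a large Reynolds number at once. Hill's vortex and an inviscid limit are also used by Chen and Xie \cite{CX}, in a different mechanism, to prove norm inflation in $L^p$ for $2<p<3$.

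\begin{proof}[Proof of Theorem \ref{thm.opt}(c)]
Hill's vortex \cite{Hill} is the field
\[
H=\curl\big(\varphi(|x|)(-x_2,x_1,0)\big),\qquad
\varphi(\rho)=\begin{cases}(5-3\rho^2)/4,&\rho\le1,\\ \rho^{-3}/2,&\rho\ge1.\end{cases}
\]
It belongs to $W^{1,2}\cap W^{1,\infty}$, and $U(x,t)=H(x-te_3)$ solves the Euler equations. Let $\mu=\|H\|_{L^2(B_1)}$. By smoothing and cutting off $\varphi$, we can approximate $H$ in $L^2\cap L^q$ by divergence free fields $g\in C_c^\infty$ that are axisymmetric without swirl. For such $g$ and any viscosity $\nu>0$, the Navier-Stokes equations have a global strong solution $W$, which is smooth and bounded on bounded time intervals. This is the theorem of Ladyzhenskaya and of Ukhovskii and Yudovich; see \cite{LMNP}. The energy estimate for the difference reads
\[
\frac d{dt}\|W-U\|_2^2\le2\|\nb H\|_\infty\|W-U\|_2^2+\frac\nu2\|\nb H\|_2^2 .
\]
Given an integer $N\ge1$, we can therefore fix $g$ with $\|g\|_q\le2\|H\|_q$ such that, for all small $\nu$,
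\[
\|W(4j)\|_{L^2(B_1(4je_3))}\ge\mu/2,\qquad j=1,\dots,N .
\]

Given $\sigma>0$ and $L\ge1$, put $A=\sigma L^{-3/q}$ and $\nu=1/(AL)$. Because $q>3$, we can fix $L$ so large that $\nu$ is as small as required. Then $v(x,t)=AW(x/L,At/L)$ solves \eqref{NS}, and $\|v(0)\|_q\le2\sigma\|H\|_q$. At the times $t_j=4jL/A$,
\[
\|v(t_j)\|_{L^2(B_L(4jLe_3))}\ge\tfrac12\mu AL^{3/2},\qquad j=1,\dots,N .
\]
Suppose that an integer translate of $u$ is within $\frac14\mu AL^{3/2}$ of $v$ in $L^2(B_{5NL})$ on $[0,t_N]$. Each of the $N$ balls above meets at most $CL^3$ unit cubes, and no cube meets two of them. By H\"older's inequality,
\begin{equation}\label{lower}
\|u\|_{\LE_q(0,\infty)}^q\ge cN(AL^{3/2})^q(L^3)^{1-\frac q2}=cN\sigma^q,
\end{equation}
where $c$ depends only on $q$.

Carry out this construction with $\sigma_n=\kappa2^{-n}$ and $N_n\ge n\sigma_n^{-q}$, where $\kappa>0$ is small. Apply Lemma \ref{lem.glue} to the resulting solutions. We obtain $u_0$ with $\|u_0\|_q\le C\kappa$ such that every $u\in\cN(u_0)$ satisfies \eqref{lower} for each $n$. Hence $\|u\|_{\LE_q(0,\infty)}=\infty$.
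\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.opt}(d)]
Take a divergence free field in $C_c^\infty$ whose heat flow at time $3/4$ does not vanish identically on $Q_0$, and let $f$ be a small multiple of it. Then $\|f\|_q\le1$, and $f$ generates a bounded mild solution $v$ on $[0,1]$. Since the Duhamel term is quadratically small, $\de:=\frac13\|v(\frac34)\|_{L^2(Q_0)}>0$.

Choose perfect squares $T_n\to\infty$ with $\omega(T_n)+T_n^{(3-q)/2}\le2^{-n}$. For each $n$, take $\lceil\omega(T_n)T_n^{(q-3)/2}\rceil$ copies of $T_n^{-1/2}f(\cdot/\sqrt{T_n})$. The $q$th powers of their $L^q$ norms add up to at most $2^{-n}$. Apply Lemma \ref{lem.glue} to the list of all these copies, centering those of the $n$th group at points $\sqrt{T_n}\,k$ with $k\in\Z^3$. With small enough errors, each such $k$ satisfies
\[
\|u(\tfrac34T_n)\|_{L^2(\sqrt{T_n}Q_k)}\ge2\de\,T_n^{1/4}.
\]
The cube $\sqrt{T_n}Q_k$ has volume $T_n^{3/2}$, so $k$ is counted in $N_\de(T_n)$.
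\end{proof}

\section{Appendix: Linear estimates in $E^2_q$}

Here we prove the estimates used in Lemma \ref{lem.bounded}. For scalar singular integrals, bounds on amalgam spaces can be found in \cite{KNTYY}. Let $X=L^2(0,\infty)$. We regard a function of $(x,t)$ as an $X$-valued function of $x$, so that its $E^2_q(X)$ norm is the $\ell^q$ norm of the sequence $\|\cdot\|_{L^2(Q_k\times(0,\infty))}$.

\begin{lemma}\label{lem.app}
Let $1<q<\infty$. Then $\cM$ is bounded on $E^2_q$, and the operators
\[
\cT_1f=\nb e^{t\Delta}f,\qquad\cT_2F=\nb\int_0^te^{(t-s)\Delta}\mathbb P\nb\cdot F(s)\,ds
\]
are bounded from $E^2_q$ and from $E^2_q(X)$, respectively, to $E^2_q(X)$.
\end{lemma}

\begin{proof}
Let $a=a(f)$ and $g=\sum_ja_j\one_{Q_j}$. A ball centered in $Q_k$ that leaves $Q_k^*$ has radius at least $1$. Hence
\[
\cM f\le\cM(f\one_{Q_k^*})+C\inf_{Q_k}\cM g\qquad\text{on }Q_k .
\]
The first claim follows from the maximal theorem in $L^2$ and in $L^q$.

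Let $\cT$ be $\cT_1$ or $\cT_2$, let $f$ be its argument, and let $|\cdot|$ denote the relevant Hilbert space norm. The energy estimate for the heat equation shows that $\cT$ is bounded on $L^2$. Away from the support of $f$, it is convolution in $x$ with an operator valued kernel $\mathcal K$. For $n=0,1$, the norm of $\nb^n\mathcal K(x)$ is at most a constant times $\|\nb^{n+1}\Gamma(x,\cdot)\|_{L^2_t}$ for $\cT_1$, and a constant times $\|\nb^{n+2}S(x,\cdot)\|_{L^1_t}$ for $\cT_2$. In both cases
\[
\|\nb^n\mathcal K(x)\|\le C|x|^{-3-n}.
\]
By the vector valued Calder\'on-Zygmund theorem \cite{BCP}, $\cT$ is bounded on $L^q$.

By density we may assume that $f$ has bounded support in $x$. Put
\[
z_k=\sum_{|j-k|_\infty\ge2}\mathcal K(k-j)\int_{Q_j}f\,dy\in X .
\]
We use the $L^2$ bound for $f\one_{Q_k^*}$, and the bound on $\nb\mathcal K$ for the rest of $f$. This gives
\[
\|\cT f-z_k\|_{L^2(Q_k;X)}\le C(K*a)_k .
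\]
Let $\bar f$ be equal on each $Q_j$ to the mean of $f$ over $Q_j$. It produces the same $z_k$, and $a(\bar f)\le a$. So the last inequality holds for $\bar f$ too, and averaging over $Q_k$ gives $|z_k|\le\|\cT\bar f\|_{L^q(Q_k;X)}+C(K*a)_k$. Therefore
\[
\|\cT f\|_{E^2_q(X)}\le\|\cT\bar f\|_{L^q(\R^3;X)}+C\|K*a\|_{\ell^q}\le C_q\|a\|_{\ell^q},
\]
where we used $\|\bar f\|_{L^q}\le\|a\|_{\ell^q}$ and \eqref{young}.
\end{proof}

\end{document}
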